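\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cone}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title[Indecomposable quasi-isometries]
{Indecomposable quasi-isometries of domains in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$ and every $L>1$ there is a bounded domain in $\R^n$ with a
smooth, locally $L$-bi-Lipschitz involution which is not a composition of
finitely many homeomorphisms between domains of $\R^n$ with smaller local
bi-Lipschitz constants. So the factorization problem for quasi-isometries of
domains has a negative answer, already in $\R^3$ and for distortion
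arbitrarily close to 1.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A homeomorphism between domains of $\R^n$ is an $L$-quasi-isometry, in the
terminology of John \cite{J}, if it changes the length of each curve by a
factor between $1/L$ and $L$. In \cite{FH} Freedman and He studied the question
whether such a mapping can be written as a composition of finitely many
quasi-isometries of smaller distortion. This is the metric counterpart of the
decomposition problem for quasiconformal mappings \cite{G}, which in the plane
is solved, on every domain, by the measurable Riemann mapping theorem.
In this paper we answer the question for mappings between domains in all
dimensions $n\ge3$. For each $L>1$ there is an {\it indecomposable}
$L$-quasi-isometry: however many factors are allowed, one of them has
distortion at least $L$. The precise statement is theorem \ref{main}.

Freedman and He showed that the logarithmic spiral needs many more factors than
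its distortion suggests, and Gutlyanski\u{\i} and Martio \cite{GM} obtained a
version of this in space. He and Liu \cite{HL} used the spiral to find
quasiconformal mappings without minimal factorizations. The spiral itself does
factor into mappings of arbitrarily small distortion. So do $C^1$
diffeomorphisms of spheres \cite{FM}, certain multitwists of $S^2$ \cite{FV},
and all bi-Lipschitz embeddings of a cube after a set of small measure is
discarded \cite{DRS}. McMillan \cite{Mc} found quasiconformal homeomorphisms of
closed manifolds of dimension at least 5 which are not products of nearly
conformal ones. His obstruction is the failure of piecewise linear
approximation, which does not occur in dimension 3, nor for smooth mappings.
Our examples are smooth and the obstruction is a metric one.
Their domains have infinitely many handles, and the proof uses them. We do not
settle the best known form of the problem, in which the domain is $\R^n$, a
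sphere or a ball, and we do not treat $n=2$.

The proof shows that a factorization with a bounded number of factors must
depend {\it linearly} on the pair $(x,f(x))$, in a suitable limit. In section
\ref{s2} we show that a ball from which thin channels have been removed still
forces a factor to respect the Euclidean distance of two points near its
center. In section \ref{s3} we thread a bundle of parallel wires through many
such balls, and we place small copies of the whole arrangement along each wire.
In section \ref{s4} we find a copy in which all intermediate mappings keep the
wires almost straight and parallel, so that the conditions imposed by the
different balls hold simultaneously. The device of passing to smaller scales
until the stretch of a segment no longer increases is due, in this form, to
Burago and Kleiner \cite{BK} and McMullen \cite{M}. We then linearize by
differentiation, as is customary in the Lipschitz geometry of Banach spaces
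\cite{HM}, and a count of dimensions finishes the proof.

\section{Quasi-isometries and their factorizations}\label{s2}

\subsection{Conventions}\label{conv}
Throughout, $n\ge3$. A domain is a connected open subset of $\R^n$, and $B(x,r)$
is the open Euclidean ball. A homeomorphism $f:D\to D'$ between domains is an
{\it $L$-quasi-isometry} if $f$ and $f^{-1}$ are both locally $L$-Lipschitz.
Equivalently, $f$ is $L$-bi-Lipschitz for the path metrics of $D$ and $D'$.
The least such $L$ is the {\it distortion} $L(f)$.

An {\it $(m,\la)$-factorization} of $f$ is a representation
$$
f=h_m\circ\dots\circ h_1,\qquad h_i:D_{i-1}\to D_i,\qquad L(h_i)\le\la,
$$
where $D_0=D$, $D_m=D'$, and the other $D_i$ are arbitrary domains in $\R^n$.
It restricts to every subdomain of $D$. Given such a factorization we put
$$
f_0=\Id,\qquad f_i=h_i\circ\dots\circ h_1,\qquad
F=(f_0,\dots,f_m):D\to\R^{n(m+1)},
$$
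and we write $K=\la^m$ and $M=K\sqrt{m+1}$. Each $f_i$ is a $K$-quasi-isometry.
If $x$ and $y$ are joined in $D$ by a path of length $\ell$, then in the
Euclidean norm
\begin{equation}
|F(x)-F(y)|\le M\ell. \tag{1}
\end{equation}

A compact set $\Sigma\subset\R^n$ is called {\it thin} if its
$(n-1)$-dimensional Hausdorff measure is 0. Since $n\ge3$, a finite union of
points and compact smooth arcs is thin. If $\Sigma$ is thin and $p\in\R^n$,
then almost every ray from $p$ meets $\Sigma$ at most in $p$, because radial
projection is locally Lipschitz away from $p$. Hence for $p,q\notin\Sigma$ and
almost every $c$ the path $[p,c]\cup[c,q]$ misses $\Sigma$. In particular, the
complement of a thin set in a ball is connected.

\begin{thm}\label{main}
Let $n\ge3$ and $L>1$. There exist a bounded domain $D\subset\R^n$ and an
orientation preserving smooth diffeomorphism $f:D\to D$ with $f\circ f=\Id$ and
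$L(f)=L$ which has the following property. Whenever
$f=h_m\circ\dots\circ h_1$ for quasi-isometries $h_i$ between domains of
$\R^n$, we have $L(h_i)\ge L$ for some $i$.
\end{thm}

The proof is completed in \ref{final}.

\subsection{Lifting a segment}\label{lift}
The following observation goes back to \cite{J}. Let $g:U\to U'$ be a
$K$-quasi-isometry, let $V$ be an open set with compact closure in $U$, and
consider a segment which starts in $g(V)$. Either it stays in $g(V)$, or it has
a first point outside $g(V)$. This point lies in the compact set
$g(\overline V)$, hence in $g(\partial V)$. On the part of the segment up to
this point $g^{-1}$ is $K$-Lipschitz; we call the resulting path the
{\it lift}. Taking a ball for $V$ we get
\begin{equation}
B(g(x),\rho/K)\subset g(B(x,\rho))\qquad\text{if }\ \overline B(x,\rho)\subset U.
\tag{1}
\end{equation}

\begin{lem}\label{perf}
Let $K\ge1$ and $\ep>0$, let $x\ne y$ be points of $\R^n$, and let $\Sigma$ be
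a thin set which contains neither of them. Then there is a compact connected set
$$
Y\subset B(x,4K^2|x-y|)\setminus\Sigma,\qquad x,y\in Y,
$$
such that for each $K$-quasi-isometry $g:U\to U'$ with $Y\subset U$ the points
$g(x)$ and $g(y)$ are joined in $U'$ by a path of length at most
$|g(x)-g(y)|+\ep$.
\end{lem}

\begin{proof}
Put $d=|x-y|$, and let $\omega_k$ be the volume of the unit ball of $\R^k$.
Choose $0<\rho<\min(d,\ep/2)$ such that $\overline B(x,\rho)$ and
$\overline B(y,\rho)$ miss $\Sigma$. Cover $\Sigma$ by finitely many balls
$B(c_j,r_j)$ such that the balls $\overline B(c_j,2r_j)$ miss
$\overline B(x,\rho)\cup\overline B(y,\rho)$ and
\begin{equation}
2^n\omega_nK^{n+1}\sum_jr_j^{\,n-1}<\omega_{n-1}(\rho/K)^{n-1}. \tag{1}
\end{equation}
Let $V=B(x,3K^2d)\setminus\bigcup_j\overline B(c_j,r_j)$. This set contains
$\overline B(x,\rho)$ and $\overline B(y,\rho)$, and its closure lies in the
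domain $B(x,4K^2d)\setminus\Sigma$. By \ref{conv} this domain also contains a
path of length less than $2d$ from $x$ to $y$. Let $Y$ be a compact connected
subset of the domain which contains the path and $\overline V$.

Now let $g$ be given; then $|g(x)-g(y)|<2Kd$. For each vector $t$ orthogonal to
$g(y)-g(x)$ with $|t|<\rho/K$ let $\gamma_t$ be the segment from $g(x)+t$ to
$g(y)+t$. By \ref{lift}.(1) its lift starts in $B(x,\rho)$. The lift has length
less than $2K^2d$, so it cannot reach $\partial B(x,3K^2d)$.

Suppose that $\gamma_t$ leaves $g(V)$. Then its lift ends in some ball
$\overline B(c_j,r_j)$, and it started outside $\overline B(c_j,2r_j)$. So
$\gamma_t$ contains a segment of length $r_j/K$ which lies in the compact set
$g(\overline V\cap\overline B(c_j,2r_j))$. This set has volume at most
$K^n\omega_n(2r_j)^n$. By Fubini's theorem, the vectors $t$ for which this
happens lie in a set whose $(n-1)$-dimensional measure is at most the left hand
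side of (1).

Therefore some $\gamma_t$ lies in $g(V)$. By \ref{lift}.(1) the polygon with
vertices $g(x)$, $g(x)+t$, $g(y)+t$, $g(y)$ lies in $U'$, and its length is at
most $|g(x)-g(y)|+2\rho$.
\end{proof}

\section{The construction of blocks}\label{s3}

\subsection{Models}\label{model}
From now on $L>1$ is fixed. By a {\it similarity} we mean a mapping
$x\mapsto rRx+b$ with $R\in SO(n)$ and with ratio $r\in(1/L,L)$.
A {\it model} $(X,f)$ consists of a compact set $X\subset\R^n$ and of the germ
along $X$ of a smooth mapping $f$ into $\R^n$, such that $f$ is injective on $X$
and $Df(x)$ is a similarity for each $x\in X$.

A local diffeomorphism which is injective on a compact set is injective near
it. So if $X$ is connected, $f$ is a smooth $L$-quasi-isometry on each
sufficiently small domain containing $X$. A {\it factorization of the model} is
a factorization of a representative of the germ on some domain containing $X$.

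We shall use the following gluing rule, which follows by shrinking
neighborhoods.

\smallskip\noindent
(1) {\it If $(X,f)$ and $(Y,g)$ are models whose germs agree along $X\cap Y$,
and if $f(X)\cap g(Y)=f(X\cap Y)$, then together they form a model on
$X\cup Y$.}

\begin{lem}\label{arc}
Let $(X,f)$ be a model with $X$ thin. Let $p\ne q$ be points of $X$ near which
$f$ coincides with similarities $S_p$ and $S_q$, and put
$d=\max(|p-q|,|f(p)-f(q)|)$. Then the model extends to $X\cup\gamma$, where
$\gamma$ is a smooth arc from $p$ to $q$ which meets $X$ only in its end points,
and where $\gamma$ and $f(\gamma)$ have length at most $3d$.
\end{lem}

\begin{proof}
The set $f(X)$ is also thin. By \ref{conv} we can choose $p_1$ near $p$ and
$q_1$ near $q$ such that the segments $[p,p_1]$ and $[q,q_1]$ meet $X$ only in
$p$ and $q$, and such that their images under $S_p$ and $S_q$ meet $f(X)$ only
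in $f(p)$ and $f(q)$. For almost every $c$ the polygon with vertices
$p,p_1,c,q_1,q$ is embedded and meets $X$ only in its end points. We choose $c$
such that its length is close to $2d$, and we round off the three corners. This
gives an arc $\gamma:[0,\ell]\to\R^n$, parametrized by arc length. In the same
way, from a polygon $f(p),S_pp_1,\tilde c,S_qq_1,f(q)$ we get an arc
$\tilde\gamma:[0,\tilde\ell]\to\R^n$ which meets $f(X)$ only in its end points.
Both lengths can be taken as close to $2d$ as we wish, so we may assume that
$\ell,\tilde\ell\le3d$ and $1/L<\tilde\ell/\ell<L$.

Choose a diffeomorphism $\sigma:[0,\ell]\to[0,\tilde\ell]$ with
$1/L<\sigma'<L$, such that $\sigma'$ equals the ratio of $S_p$ near $0$ and the
ratio of $S_q$ near $\ell$. Since $SO(n-1)$ is connected, there is a smooth path
$R(s)$ in $SO(n)$ with $R(s)\gamma'(s)=\tilde\gamma'(\sigma(s))$ which equals
the rotation part of $S_p$ near $0$ and that of $S_q$ near $\ell$. On a tubular
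neighborhood of $\gamma$ we put
$$
g(\gamma(s)+\nu)=\tilde\gamma(\sigma(s))+\sigma'(s)R(s)\nu,
\qquad \nu\perp\gamma'(s).
$$
Near the two ends this is $S_p$, respectively $S_q$, and we continue it by these
mappings. We have $Dg(\gamma(s))=\sigma'(s)R(s)$, so \ref{model}.(1) applies.
\end{proof}

\subsection{Blocks and slopes}\label{block}
Let $e$ be the last vector of the standard basis of $\R^n$. We call $x_n$ the
{\it height} of $x$. A {\it block} of height $H$ is a connected model $(X,f)$
such that
\begin{itemize}
\item $X$ contains the segment $[0,He]$, called the {\it axis}, and $f=\Id$ near
the axis;
\item apart from the points $0$ and $He$, both $X$ and $f(X)$ lie in the open
slab $0<x_n<H$.
\end{itemize}
The {\it slope} of an $(m,\la)$-factorization of a block is the number
$$
s=|F(He)-F(0)|/H.
$$
By \ref{conv}.(1) we have $0\le s\le M$.

A {\it copy} of the block is a model of the form $a+rx\mapsto b+rf(x)$ on
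$a+rX$, where $a,b\in\R^n$ and $r>0$. An $(m,\la)$-factorization of a copy, with
partial products $f_i$, gives one of the block itself, with partial products
$x\mapsto(f_i(a+rx)-f_i(a))/r$. Its slope is the norm of the increment of $F$
along the axis of the copy, divided by the length of this axis. We call it the
slope of the copy.

\subsection{The basic block}\label{basic}
Let $W=e^\perp\times e^\perp$, a vector space of dimension $2n-2$. We write its
elements as $P=(P',P'')$ and put $\|P\|=\max(|P'|,|P''|)$. The point $P$ will
describe a wire which lies over $P'$ and is mapped to a wire over $P''$. Consider
the open cone
$$
\cone=\{v\in W:\ L^{-1}|v'|<|v''|<L|v'|\}.
$$
Fix $m$ and $\la$, and with them $K$ and $M$, and let
$\Omega=\{P\in W:\|P\|<1/(20K^2)\}$.

The basic block depends on an integer $N\ge1$, a number $0<\ep<1/4$, and a finite
set $Z\subset\Omega$ with $0\in Z$ on which both projections $P\mapsto P'$ and
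$P\mapsto P''$ are injective. Let $\{P_1,Q_1\},\dots,\{P_T,Q_T\}$ be the pairs
in $Z$ whose difference lies in $\cone$; we assume that $T\ge1$. Put $H=NT+2$.
We divide the integers $1,\dots,H-2$ into the $N$ {\it periods}
$\{kT+1,\dots,kT+T\}$, $0\le k<N$, and we assign the pair $\{P_t,Q_t\}$ to the
heights $kT+t$. The block is built in four steps.

\smallskip\noindent
(1) {\it Wires.} The wire of $0\in Z$ is the axis $[0,He]$. The wire of any other
$P\in Z$ is the segment $P'+[1,H-1]e$. Near the wire of $P$ let $f$ be the
translation by $P''-P'$. The wires are disjoint, and so are their images.

\smallskip\noindent
(2) {\it Marked points.} Choose $w\in e^\perp$ with $|w|=\ep$ such that
$P'+w\ne Q'$ and $P''+w\ne Q''$ for all $P,Q\in Z$. If the pair $\{P,Q\}$ is
assigned to the height $j$, put
$$
x_j=P'+w+je,\qquad y_j=Q'+w+je.
$$
Since $P-Q\in\cone$ there is a similarity $S_j$ with $S_jx_j=P''+w+je$ and
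$S_jy_j=Q''+w+je$. We add the points $x_j$ and $y_j$ to the model, with $f=S_j$
near both.

\smallskip\noindent
(3) {\it Arcs.} For all $P\ne Q$ in $Z$ and all integers $1\le j\le H-1$ we join
$P'+je$ to $Q'+je$ by an arc of length at most $3\|P-Q\|$. We also join each
marked point $z$ to the point $z-w$, which lies on a wire, by an arc of length at
most $3\ep$. The arcs are added one after the other by lemma \ref{arc}. They and
their images have length less than 1. The result is a thin connected model
$(\Gamma,f)$.

\smallskip\noindent
(4) {\it Perforated balls.} For $1\le j\le H-2$ let $O_j$ be an open
neighborhood of $\{x_j,y_j\}$ which misses the wires and on which $f=S_j$. The
set
$$
\Sigma_j=(\Gamma\setminus O_j)\cup S_j^{-1}\bigl(f(\Gamma\setminus O_j)\bigr)
$$
is thin. It contains neither $x_j$ nor $y_j$, since $f$ is injective on $\Gamma$.
Let $Y_j$ be the set which lemma \ref{perf} gives for $K$, $\ep$, $x_j$, $y_j$
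and $\Sigma_j$. We add the model $(Y_j,S_j)$.

This is allowed by \ref{model}.(1). Indeed $Y_j\cap\Gamma\subset O_j$, where the
germs agree. If $S_jp=f(q)$ with $p\in Y_j$ and $q\in\Gamma$, then $q\in O_j$
because $p\notin\Sigma_j$, and so $p=q$. Finally, $Y_j$ and $S_j(Y_j)$ lie in
balls of radius at most $4K^2\|P-Q\|<2/5$ with centers at height $j$. So the sets
$Y_j$ are pairwise disjoint, and so are their images.

\smallskip
We have obtained a block $G$ of height $H$. Its wires meet the rest of $G$ only
at integer heights. Consider an $(m,\la)$-factorization of $G$ and indices
$i,i'\in\{0,\dots,m\}$ with $|i-i'|=1$. The mapping $f_i\circ f_{i'}^{-1}$ is
locally $\la$-Lipschitz. We apply it to the path which lemma \ref{perf} provides
for $g=f_{i'}$ and get
\begin{equation}
|f_i(x_j)-f_i(y_j)|\le\la\bigl(|f_{i'}(x_j)-f_{i'}(y_j)|+\ep\bigr). \tag{5}
\end{equation}

\subsection{Inserting a block along the wires}\label{insert}
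Let $X$ be any block. Consider in $G$ the segments
$$
I^P_j=P'+[j+\ep,\,j+1-\ep]\,e,\qquad P\in Z,\quad 1\le j\le H-2.
$$
For small $\delta>0$ their $\delta$-neighborhoods are pairwise disjoint, and each
meets $G$ only in the corresponding wire. The same holds for the segments
$f(I^P_j)$ in $f(G)$.

We cut each $I^P_j$ into equal pieces. On each piece we place the copy of $X$
which has this piece as its axis and which agrees with the translation by
$P''-P'$ near it. If the pieces are short enough, each copy lies in the
$\delta$-neighborhood of $I^P_j$, and its image lies in that of $f(I^P_j)$. By the
slab condition in \ref{block}, a copy then meets $G$ exactly in its axis, and two
copies meet at most in a common end point of their axes. The same is true of the
images. So by \ref{model}.(1) the union of $G$ and all these copies is a block of
height $H$. We denote it by $G[X]$.

\section{Linearization}\label{s4}

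\begin{prop}\label{linear}
Let $m\ge1$ and $\la\ge1$, and suppose that every block has an
$(m,\la)$-factorization. Then there are linear mappings
$A_0,\dots,A_m:W\to\R^n$ such that $A_0v=v'$, $A_mv=v''$, and
$$
|A_iv|\le\la|A_{i'}v|\qquad\text{for all }v\in\cone\text{ and }|i-i'|=1.
$$
\end{prop}

\begin{proof}
Let $Z$, $N$, $\ep$ and $G$ be as in \ref{basic}.

\smallskip\noindent
(1) {\it There are a block $X$ and an $(m,\la)$-factorization of $G[X]$, of slope
$s$ say, for which each inserted copy of $X$ has slope at most $s+\ep$.}

Let $X^0$ be the segment $[0,e]$ with the identity, and let $X^{k+1}=G[X^k]$.
Take $k>M/\ep$ and an $(m,\la)$-factorization of $X^k$. If it does not have the
property in (1), some inserted copy gives a factorization of $X^{k-1}$ whose slope
is larger by more than $\ep$. We repeat the argument with this factorization.
Slopes lie in $[0,M]$, so this cannot happen $k$ times, and (1) follows.

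We fix a factorization as in (1) and put
$$
u=\frac{F(He)-F(0)}H,\qquad
\Delta^P_j=F(P'+(j+1)e)-F(P'+je),
$$
for $P\in Z$ and $1\le j\le H-2$. Thus $|u|=s$.

\smallskip\noindent
(2) {\it There is a period such that $|\Delta^P_j-u|\le\eta$ for all $j$ in this
period and all $P\in Z$, where}
$$
\eta^2=|Z|\,M^2\,(6T\ep+12/N).
$$

The segment $I^P_j$ is a union of axes of inserted copies. So by (1) and
\ref{conv}.(1) we have
$|\Delta^P_j|\le(1-2\ep)(s+\ep)+2M\ep\le s+3M\ep$. Since $|\Delta^P_j|\le M$ and
$s\le M$, it follows that
$$
|\Delta^P_j|^2-|u|^2\le6M^2\ep.
$$
By \ref{basic}.(3), paths of length at most 2 in $G$ join $P'+e$ to $0$, and
$P'+(H-1)e$ to $He$. Therefore
$$
\sum_{j=1}^{H-2}(\Delta^P_j-u)
=\bigl(F(P'+(H-1)e)-F(He)\bigr)-\bigl(F(P'+e)-F(0)\bigr)+2u
$$
has norm at most $6M$. Together these estimates give
\begin{align*}
\sum_j|\Delta^P_j-u|^2
&=\sum_j\bigl(|\Delta^P_j|^2-|u|^2\bigr)
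  -2\Bigl\langle\sum_j(\Delta^P_j-u),u\Bigr\rangle\\
&\le6M^2NT\ep+12M^2.
\end{align*}
We sum over $P\in Z$. One of the $N$ periods contributes at most $\eta^2$ to the
total, which proves (2).

\smallskip\noindent
(3) {\it There is a mapping $\Phi=(\Phi_0,\dots,\Phi_m):Z\to\R^{n(m+1)}$ with}
\begin{gather*}
\Phi(0)=0,\qquad \Phi_0(P)=P',\qquad\Phi_m(P)=P'',\\
|\Phi(P)-\Phi(Q)|\le3M\|P-Q\|,\\
|\Phi_i(P)-\Phi_i(Q)|\le\la|\Phi_{i'}(P)-\Phi_{i'}(Q)|
\quad\text{\it if }P-Q\in\cone\text{ \it and }|i-i'|=1.
\end{gather*}

Let $j_0$ be the first height of the period found in (2), and put
$$
\Phi(P)=F(P'+j_0e)-F(j_0e).
$$
The first line holds by \ref{basic}.(1). The second holds because of the arcs at
height $j_0$. If $P-Q\in\cone$, the pair $\{P,Q\}$ is assigned to some height $j$
in this period. We move along the wires of $P$ and $Q$ from height $j_0$ to height
$j$, and then along the two short arcs to the marked points. By (2), and after
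exchanging $P$ and $Q$ if necessary,
$$
\bigl|\bigl(F(x_j)-F(y_j)\bigr)-\bigl(\Phi(P)-\Phi(Q)\bigr)\bigr|
\le2T\eta+6M\ep.
$$
With \ref{basic}.(5) we get
$$
|\Phi_i(P)-\Phi_i(Q)|\le\la|\Phi_{i'}(P)-\Phi_{i'}(Q)|
+(1+\la)(2T\eta+6M\ep)+\la\ep.
$$
Now keep $Z$ fixed, and with it $T$, and let $\ep\to0$ and $N\to\infty$. Then
$\eta\to0$. The mappings $\Phi$ are uniformly bounded on the finite set $Z$, and
any limit of them satisfies (3).

\smallskip\noindent
(4) {\it There is a mapping with the properties in {\rm(3)} on all of $\Omega$.}

Choose a dense sequence in $\Omega$ which begins with $0$ and on which both
projections are injective. We apply (3) to its sufficiently long initial segments.
The Lipschitz constant $3M$ does not depend on the segment, so a diagonal argument
gives a mapping $\Phi$ on the whole sequence, and it extends to $\Omega$ by
continuity. The last inequality in (3) persists since $\cone$ is open.

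\smallskip
By Rademacher's theorem $\Phi$ is differentiable at some point $P\in\Omega$. Put
$A_i=D\Phi_i(P)$. For $v\in\cone$ we apply the last inequality in (3) to $P+tv$ and
$P$, divide by $t$, and let $t\searrow0$. This gives the assertion.
\end{proof}

\begin{lem}\label{kernel}
If linear mappings as in proposition \ref{linear} exist, then $\la\ge L$.
\end{lem}

\begin{proof}
Consider on $W$ the quadratic forms
$$
q_+(v)=|v''|^2-L^2|v'|^2,\qquad q_-(v)=|v'|^2-L^2|v''|^2.
$$
The complement of $\overline\cone$ is the disjoint union of the open sets
$\{q_+>0\}$ and $\{q_->0\}$. The inequalities for the $A_i$ extend to
$\overline\cone$. For $0\ne v\in\overline\cone$ they give
$0<|v'|\le\la^i|A_iv|$, so $\ker A_i$ meets $\overline\cone$ only in $0$.

Since $\dim W=2n-2>n$, each kernel is nonzero. Its projective space is connected,
so either $q_+$ or $q_-$ is positive definite on it. For $A_0$ this is $q_+$, and
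for $A_m$ it is $q_-$. Hence there are an index $i$ and vectors $a\in\ker A_{i-1}$
and $b\in\ker A_i$ with $q_+(a)>0$ and $q_-(b)>0$. They are linearly independent.
We normalize them such that
$$
|a''|=1,\quad|a'|=\alpha<1/L,\qquad|b'|=1,\quad|b''|=\beta<1/L.
$$
The polynomial $t\mapsto q_+(b+ta)$ has leading coefficient $1-L^2\alpha^2>0$ and
constant term $\beta^2-L^2<0$. The polynomial $t\mapsto q_-(b+ta)$ has leading
coefficient $\alpha^2-L^2<0$ and constant term $1-L^2\beta^2>0$. So both have real
roots. From the products of the roots we see that the first has a root $t_1$ and
the second has a root $t_2$ with
$$
t_1^2\ge\frac{L^2-\beta^2}{1-L^2\alpha^2},\qquad
0<t_2^2\le\frac{1-L^2\beta^2}{L^2-\alpha^2}.
$$
For $k=1,2$ the vector $v_k=b+t_ka$ is nonzero and lies in $\overline\cone$. We have
$A_{i-1}v_k=A_{i-1}b$ and $A_iv_k=t_kA_ia\ne0$. Therefore
$$
|t_1|\,|A_ia|\le\la|A_{i-1}b|\le\la^2|t_2|\,|A_ia|,
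$$
and so
\[
\la^4\ge\frac{t_1^2}{t_2^2}
\ge\frac{L^2-\alpha^2}{1-L^2\alpha^2}\cdot\frac{L^2-\beta^2}{1-L^2\beta^2}
\ge L^4.\qedhere
\]
\end{proof}

Proposition \ref{linear} and lemma \ref{kernel} together give:

\begin{cor}\label{finite}
For each $m\ge1$ and each $1\le\la<L$ there is a block which has no
$(m,\la)$-factorization.
\end{cor}

\subsection{Proof of theorem \ref{main}}\label{final}
Choose numbers $1\le\la_1<\la_2<\cdots$ which converge to $L$. By \ref{finite}
there is for each $k$ a block without a $(k,\la_k)$-factorization. Let
$C=(-1,1)^n$. Choose pairwise disjoint balls $B_k$ of radius less than $1/2$,
with centers $c_k$ in the interior of the top face of $C$. Let $(X_k,g_k)$ be a
copy of the $k$-th block with $a=b=c_k$, so small that $X_k$ and $g_k(X_k)$ lie in
$B_k$.

The sets $X_k$ and $g_k(X_k)$ meet $\overline C$ only in $c_k$, and $g_k=\Id$ near
$c_k$. So there is a domain $U_k\supset X_k$ such that $g_k:U_k\to U_k'$ is a
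smooth orientation preserving $L$-quasi-isometry, $U_k\cup U_k'\subset B_k$, and
\begin{equation}
g_k=\Id\ \text{ on }U_k\cap C,\qquad g_k^{-1}=\Id\ \text{ on }U_k'\cap C. \tag{1}
\end{equation}
Let $R(x)=(x_1,\dots,x_{n-2},-x_{n-1},-x_n)$, a rotation which preserves $C$ and
exchanges its top and bottom faces. We put
$$
D=C\cup\bigcup_k\bigl(U_k\cup R(U_k')\bigr),\qquad
f=\begin{cases}
R&\text{on }C,\\
R\circ g_k&\text{on }U_k,\\
g_k^{-1}\circ R&\text{on }R(U_k').
\end{cases}
$$
Then $D$ is a bounded domain. The sets $U_k$ and $R(U_l')$ are all disjoint from
each other, so by (1) the mapping $f$ is well defined. It is smooth, it preserves
the orientation, it maps $D$ to $D$, and $f\circ f=\Id$. It is locally
$L$-Lipschitz, hence $L(f)\le L$.

Suppose that $f$ has an $(m,\la)$-factorization with $\la<L$. Choose $k\ge m$ with
$\la_k\ge\la$. We restrict the factorization to $U_k$, compose its last factor with
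$R$, and add $k-m$ identity factors. This is a $(k,\la_k)$-factorization of $g_k$,
contrary to the choice of the $k$-th block. So each factorization of $f$ has a
factor of distortion at least $L$. The case of one factor shows that $L(f)=L$.
\qed

\subsection*{Remark}
On the sets $X_k$ the derivative of $g_k$ is conformal. By shrinking the $U_k$ we
can therefore make the conformal dilatation of $f$ as close to 1 as we wish. Thus
the example separates the isometric from the conformal distortion, and it has no
bearing on the decomposition problem for quasiconformal mappings.

\subsection*{Remark}
The theorem depends on the intermediate spaces being Euclidean. Let $g$ be the
Euclidean metric on $D$ and put $g_t=(1-t)g+t\,f^*g$. Then
$g_t\le(1+L^4|t-s|)\,g_s$. So $f$ is a composition of finitely many mappings of
arbitrarily small distortion through the Riemannian manifolds $(D,g_t)$. In
contrast, the examples of \cite{Mc} admit no such factorization for any choice of
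intermediate metrics.

\end{document}
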